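# MATRIX FUNCTIONS ON SINGULAR VARIETIES AND CYCLIC HOMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasselet and Legrand proposed to extend Connes' theorem to singular varieties, by recovering intersection cohomology from an algebra of functions on the regular part. Their statement concerns the cone over a manifold and uses an auxiliary module of poles.

We construct such an algebra for every compact Thom–Mather pseudomanifold, of any depth, and every perversity. No coefficient module is needed. Its Hochschild homology is a complex of differential forms which represents the intersection sheaf. Its periodic cyclic homology and its complexified K-theory are the intersection cohomology. In dimension $n$ the functions take values in matrices of size $\lceil n/2\rceil$, and this size is optimal. For isolated singularities the optimal size is $2$.

## 1. Introduction.

Let $X$ be a compact Thom–Mather pseudomanifold of dimension $n$. Its singular part $\Sigma$ has dimension at most $n-2$, and its regular part $M=X-\Sigma$ is dense. For a Fréchet algebra $\mathcal A\subset C^\infty(M,\mathrm{Mat}_N)$, let $C_k(\mathcal A)=\mathcal A^{\widehat\otimes(k+1)}$ be the Hochschild complex over $\mathbf C$. The map
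$$\chi(a_0\otimes\cdots\otimes a_k)=\frac1{k!}\,\mathrm{tr}(a_0\,da_1\wedge\cdots\wedge da_k)\in\Omega^k(M)$$
satisfies $\chi b=0$ and $\chi B=d\chi$. When $\Sigma$ is empty and $\mathcal A=C^\infty(X)$, it identifies Hochschild homology with differential forms, and periodic cyclic homology with de Rham cohomology [Co]. The problem raised in [BL] is to choose the behaviour of the functions near $\Sigma$ so as to obtain intersection cohomology. We prove the following.

**Main Theorem.** *Let $\bar p$ be a perversity and let $N=\lceil n/2\rceil$. If $\Sigma$ is finite, one may also take $N=2$. There is a unital Fréchet $*$-algebra $\mathcal A$ of bounded functions,*
$$C_c^\infty(M,\mathrm{Mat}_N)\subset\mathcal A\subset C^\infty(M,\mathrm{Mat}_N),$$
*with the following properties.*

*(a) It contains scalar partitions of unity subordinate to every open cover of $X$.*

*(b) The map $\chi$ induces an isomorphism from $HH_*(\mathcal A)$ onto the complex $I\Omega^*=\chi(C_*(\mathcal A))\subset\Omega^*(M)$.*

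*(c) $I\Omega^*$ is the complex of global sections of a complex of fine sheaves on $X$, quasi-isomorphic to the intersection sheaf of perversity $\bar p$. Consequently*
$$HC_k(\mathcal A)\cong I\Omega^k/dI\Omega^{k-1}\oplus IH_{\bar p}^{k-2}(X)\oplus IH_{\bar p}^{k-4}(X)\oplus\cdots,$$
$$HP_k(\mathcal A)\cong\bigoplus_{l\equiv k\ (2)}IH^l_{\bar p}(X).$$

*(d) The uniform closure $\bar{\mathcal A}$ contains $C(X)$ and has the same topological K-theory as $\mathcal A$. The Chern character is an isomorphism $K_*(\bar{\mathcal A})\otimes\mathbf C\cong IH^*_{\bar p}(X)$, under which $\xi\in K^0(X)$ acts by cup product with $\mathrm{ch}\,\xi$.*

This is the union of Theorems 1 and 2 below. Theorem 3 shows that both values of $N$ are optimal for every $n\ge3$. The optimality of $\lceil n/2\rceil$ uses (d), whereas scalar functions are already excluded by periodic cyclic homology. The algebra depends on choices, and we claim no uniqueness.

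The closest earlier statement is Theorem 3 of [BL], for a cone. (We refer throughout to the preliminary arXiv version.) We do not use it. In fact we show in §6 that its comparison map is not an isomorphism in general, so that a new construction is needed even for cones. Hochschild homology of singular function algebras was studied further in [BLT]. For Whitney functions, periodic cyclic homology was computed in [BP] and [Me]; on subanalytic sets it gives ordinary cohomology. For certain good moduli spaces, Pădurariu [Pa] categorifies intersection cohomology by a noncommutative motive.

The construction has three parts.

(1) Intersection cohomology is not a ring, so we model it near $\Sigma$ by cells carrying matrices. On the boundary of a cell the matrices split into blocks, and the trace turns this splitting into a sum.

(2) Cells carrying $m\times m$ matrices are needed only in homological degrees at least $2m-1$. This gives the value of $N$ (§3).

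(3) The resulting algebra is represented faithfully by matrix functions on the end of $M$ (§4). Its homology is then computed by excision (§5).

Cells with matrices are a smooth form of the noncommutative CW complexes of [ELP]. The use of block sums to add cohomology classes goes back to Segal [Se]. Attaching cells rank by rank, and estimating them by a bar construction, follows the method of [GKR].

## 2. Intersection cohomology and triangulations.

We use two facts on Thom–Mather spaces ([Ve], [ALMP]). First, $X$ has a triangulation compatible with the strata. Second, $M$ is the interior of a compact manifold with boundary $\bar M$, and its inclusion extends continuously to $\bar M\to X$. We need no compatibility between the triangulation and the smooth structure.

Simplices of $X$ are open, and $\sigma<\tau$ is the face relation. After subdivision, $\Sigma$ is a full subcomplex. Let $i:\Sigma\to X$ and $j:M\to X$ be the inclusions.

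Let $\mathcal P$ be Deligne's sheaf [GM2], obtained from $\mathbf Q_M$ by successive direct images and truncations $\tau_{\le p_c}$. Put $IH^k_{\bar p}(X)=H^k(X;\mathcal P)\otimes\mathbf C$. The normalization of $X$ [GM1] is a finite map which is the identity over $M$. It carries Deligne's sheaf to Deligne's sheaf, and $\bar M\to X$ lifts to it. We may therefore assume $X$ normal. We shall then use only that $\mathcal P$ is constructible for the triangulation and that
$$\mathcal P|_M=\mathbf Q_M,\qquad \tau_{\le0}\mathcal P=\mathbf Q_X,\qquad \mathcal H^k(\mathcal P)|_\sigma=0\quad(\sigma\subset\Sigma,\ k\ge n-\dim\sigma).\tag{1}$$
The Main Theorem thus holds for any constructible complex satisfying (1).

### Coordinates near the singular part.

Let $C$ be the nerve of the poset of simplices not contained in $\Sigma$. For $\sigma\subset\Sigma$, let $C_\sigma\subset C$ be spanned by the $\tau>\sigma$. Its dimension is at most $n-1-\dim\sigma$.

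Write $x_v$ for the barycentric coordinates, and set
$$O_\tau=\{x:\ \min_{v\in\tau}x_v>\max_{w\notin\tau}x_w\}.$$
This is a neighbourhood of $\tau$, and two such sets meet only if their simplices are comparable. The $O_\tau$ with $\tau\not\subset\Sigma$ cover $M$. A smooth partition of unity subordinate to them defines $g:M\to|C|$, which maps $O_\sigma\cap M$ into $|C_\sigma|$.

Put $\mu(x)=\max_{w\notin\Sigma}x_w$. For each vertex $v$ of $\Sigma$, choose a smooth function $k_v\ge0$ on $M$, supported in $\{x_v>\mu\}$, with $|k_v-x_v|\le3\mu$. For a small neighbourhood $U$ of $\Sigma$ we obtain
$$\kappa=\sum k_v\,v\Big/\sum k_v:\ U\cap M\longrightarrow\Sigma.$$
This map extends continuously by the identity of $\Sigma$.

Let $x\in U\cap M$, and let $\sigma$ have as vertices the $v$ with $x_v>\mu(x)$. Then $x\in O_\sigma$. Near $x$, the map $(\kappa,g)$ is therefore a smooth map into the product of $\bar\sigma$ with a closed simplex of $C_\sigma$.

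**Lemma 1.** *For each $\sigma\subset\Sigma$ there is a vertex $t_\sigma$ of $C_\sigma$ with the following property. Every point of $\sigma$ is a limit of points of $M$ near which $g=t_\sigma$ and $\kappa$ is a submersion into $\sigma$.*

*Proof.* Choose a vertex $w\notin\Sigma$ which spans a simplex $t_\sigma$ with $\sigma$. Let $D\subset\sigma$ be a small closed ball. For small $\varepsilon>0$, we have $g=t_\sigma$ and $\kappa\in\sigma$ near the set $(1-\varepsilon)D+\varepsilon w$. The map $z\mapsto\kappa((1-\varepsilon)z+\varepsilon w)$ is uniformly close to the identity of $D$, so its image has interior points, by degree theory. Sard's theorem then gives a regular point of $\kappa$ in any neighbourhood of that set. ∎

Constructible complexes on $\Sigma$ are equivalent, in the derived category, to complexes of functors on its face poset ([KS], §8.1).

**Lemma 2.** *The map $g$ identifies $i^*Rj_*\mathbf Q$ with the functor $\sigma\mapsto C^*(C_\sigma;\mathbf Q)$.*

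*Proof.* Let $W\subset O_\sigma$ be a small ball of $X$ around a point of $\sigma$. Give the poset of vertices of $C_\sigma$ the topology in which upward closed sets are open. Send each point of $W\cap M$ to the simplex containing it. The inverse images of the minimal open sets are the sets $W\cap\mathrm{Star}(\tau)$, which are contractible. By [Mc], this map is a weak equivalence.

The map $\max$ from $|C_\sigma|$ to the poset is also a weak equivalence [Mc]. The composite $\max\circ g$ is pointwise below the first map, hence homotopic to it. Thus $g:W\cap M\to|C_\sigma|$ is a weak equivalence. ∎

Represent $i^*\mathcal P$ by a bounded complex of functors with finite-dimensional values, in nonnegative degrees. Dualizing and applying the Dold–Kan correspondence gives a diagram of simplicial vector spaces $V_\sigma$, with maps $V_\tau\to V_\sigma$ for $\sigma<\tau$. By (1), $\pi_0V_\sigma=\mathbf Q$ and $\pi_kV_\sigma=0$ for $k\ge n-\dim\sigma$.

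A simplex $\tau_0<\cdots<\tau_q$ of $C$ lies in $C_\sigma$ exactly when $\sigma$ is a face of the simplex $\bar\tau_0\cap\Sigma$. We call the latter its *label*. The chains of the $C_\sigma$ thus form a complex of projective functors. Hence the transpose of $i^*\mathcal P\to i^*Rj_*\mathbf Q$ is represented by compatible simplicial maps
$$\varphi_\sigma:\mathbf QC_\sigma\longrightarrow V_\sigma.\tag{2}$$
They send every vertex to the component $1\in\pi_0V_\sigma$.

## 3. Matrix complexes.

Consider a set of *letters*, each having a positive integer *rank*. A *word of rank $m$* is a finite set of pairs $(y,\iota)$, where $y$ is a letter and $\iota$ is an injection of $\{1,\dots,\mathrm{rk}\,y\}$ into $\{1,\dots,m\}$. The images of these injections must partition $\{1,\dots,m\}$. A word is thus a pattern for assembling a matrix from blocks. The symmetric group $S_m$ acts on words of rank $m$. Words can be juxtaposed, and a letter can be replaced by a word of the same rank.

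A *matrix complex* $Y$ consists of sets of letters $Y_q$, for $q\ge0$, and of simplicial operators taking each letter to a word of the same rank. Extended to words by substitution, these operators must satisfy the simplicial identities. The words of rank $m$ then form a simplicial set $R_m(Y)$. A simplicial set is a matrix complex whose letters have rank one.

Replacing each word by the sum of its letters gives a simplicial vector space $\mathbf QY$, with the letters as basis. We put $H_*(Y)=\pi_*(\mathbf QY)$.

Let $(K,K_0)$ be a finite simplicial pair, and let $K_0\to R_m(Y)$ be a map. To *attach $K$ in rank $m$* is to adjoin the simplices of $K-K_0$, degenerate ones included, as letters of rank $m$. This leaves $R_l$ unchanged for $l<m$, and glues $S_m\times K$ to $R_m$ along $S_m\times K_0$. The relative homology of the attachment is $H_*(K,K_0;\mathbf Q)$. By simplicial approximation we can attach, up to homotopy, any finite CW pair along any continuous map.

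We call $Y$ *finite* if it results from finitely many attachments. Each $R_m(Y)$ is then a finite simplicial set. Indeed, if the attached complexes have dimension at most $e$, every word of rank $m$ and degree greater than $me$ is degenerate.

### The bound on the ranks.

**Lemma 3.** *Let $V$ be a simplicial rational vector space with finite-dimensional normalized complex and $\pi_0V=\mathbf Q$. Let $Y$ be a finite matrix complex with ranks at most $N$. Let $\varphi:\mathbf QY\to V$ send each letter to the component given by its rank.*

*After finitely many attachments of ranks at most $N$, one obtains $Y'$ and an extension of $\varphi$ with the same property, such that $R_N(Y')$ is connected and $H_k(Y')\to\pi_kV$ is bijective for $k\le2N-1$.*

*Proof.* Choose a simplicial lattice $\Gamma\subset V$ which spans $V$, contains the images of the letters, and has $\pi_0\Gamma=\mathbf Z\subset\mathbf Q$. For this, take a finitely generated spanning subcomplex of the normalized complex, containing those images and with augmentation onto $\mathbf Z$. Then enlarge it in degree one to kill the torsion of $H_0$.

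Let $\Gamma^m$ be the component of $m\in\mathbf Z$. It is a connected Kan complex with finitely generated abelian homotopy groups. Summing $\varphi$ over the letters of a word gives an $S_m$-invariant map $R_m\to\Gamma^m$.

Put $c=2N+1$. For $m=1,2,\dots$ in turn, we make this map $c$-connected by attaching cells in rank $m$. Finitely many cells suffice for each $m$, as in [Wa]. One first obtains bijections on $\pi_0$ and $\pi_1$, the fundamental groups being finitely presented. After that, the first nonzero relative homotopy group is a relative homology group of universal covers. It is finitely generated over the Noetherian ring $\mathbf Z[\pi_1\Gamma^m]$, and we kill its generators. Attaching their $S_m$-translates as well does not harm the connectivity. Later ranks leave $R_m$ unchanged.

Call the result $Y^\infty$. Let $Y'$ consist of its letters of rank at most $N$. Then $Y'$ is finite and $R_N(Y')$ is connected.

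Let $P$ be the simplicial polynomial algebra on the letters of $Y^\infty$, graded by rank. Its part of rank $m$ is $P_m=\mathbf Q[R_m/S_m]$, so
$$\pi_*P_m=H_*(R_m;\mathbf Q)_{S_m}.$$
Let $G$ be the monoid $\{0\}\cup\bigcup_{m\ge1}\Gamma^m$. It follows that the algebra map $P\to\mathbf Q[G]$ is $c$-connected.

We use the following form of Quillen's splitting [Qu]. Let $E$ be an augmented commutative $\mathbf Q$-algebra, with augmentation ideal $I$. Suppose that it is polynomial, or becomes Laurent polynomial after inverting an element of augmentation $1$. The projection from the bar complex $(I^{\otimes l})_l$ to $(\Lambda^l(I/I^2))_l$, with zero differential, is then a quasi-isomorphism. This follows from the Koszul computation of $\mathrm{Tor}^E(\mathbf Q,\mathbf Q)$. For a simplicial algebra of this kind we deduce:
$$\pi_k(I/I^2)\ \text{ is a natural direct summand of }\ H_{k+1}(\mathrm{Bar}\,E).\tag{3}$$
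We apply (3) to two different augmentations.

First send all letters, and all elements of $G$, to $1$. Let $t$ be a vertex of rank one. Inverting its image turns $\mathbf Q[G]$ into $\mathbf Q[\Gamma]$, so (3) applies to both $P$ and $\mathbf Q[G]$. The induced map on $I/I^2$ is $\varphi:\mathbf QY^\infty\to V$. The map of bar complexes is $(c+1)$-connected. Hence
$$H_k(Y^\infty)\cong\pi_kV\qquad(k\le2N).\tag{4}$$

Next consider $P'=P/tP$. It is polynomial on the letters other than $t$ and its degeneracies, and we augment it by sending them to $0$. For $m\ge2$, translation by $t$ is an isomorphism $\Gamma^{m-1}\to\Gamma^m$. Thus $P'_m$ has no homotopy below degree $c$. Also $\pi_0P'_1=0$, because $R_1$ is connected.

The part of rank $m$ of $\mathrm{Bar}\,P'$ is filtered by sums of tensor products of suspensions
$$P'_{m_1}[1]\otimes\cdots\otimes P'_{m_l}[1],\qquad m_1+\cdots+m_l=m.$$
If some $m_a\ge2$, such a product has no homology below degree $c+1=2N+2$. If all $m_a=1$, it has none below degree $2m$. For $m>N$, (3) now shows that the part of rank $m$ of $I/I^2$ has no homotopy in degrees at most $2N$.

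This part is exactly the $m$-th quotient of the filtration of $\mathbf QY^\infty$ by rank. Therefore $\mathbf QY^\infty/\mathbf QY'$ has no homotopy in degrees at most $2N$. Together with (4), this proves the lemma. ∎

### The case of rank one.

**Lemma 4.** *In Lemma 3, suppose that all letters of $Y$ have rank one, and fix an integer $D$. Then finitely many attachments of ranks $1$ and $2$ suffice to make $R_2$ connected and $H_k(Y')\to\pi_kV$ bijective for $k\le D$.*

*Proof.* Take $c\ge2$ greater than $D$ and than all degrees occurring in $\pi_*V$. As above, enlarge $Y$ to a finite simplicial set $K$ with a $c$-connected map to $\Gamma^1$. Take a vertex $t$ as origin. In degrees below $c$,
$$H_*(K;\mathbf Q)=\mathrm{Sym}(\pi_{>0}V),$$
and the doubling map of $\Gamma^1$ acts on $\mathrm{Sym}^r$ by $2^r$. In positive degrees $\varphi_*$ commutes with doubling. It is therefore the projection onto $\mathrm{Sym}^0\oplus\mathrm{Sym}^1$.

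Let $s:W\to K$ be a map from a wedge of spheres representing a basis of $\pi_{>0}V$. Let $K'\supset W$ be the $c$-skeleton of its reduced mapping cylinder, and let $f:K'\to K$ be the projection. Lift the double of $f$, up to homotopy, to a pointed map $\psi:K'\to K$.

For each sphere $s_a:S^k\to K$ of $s$, attach in rank two a cell $e$ along
$$(s_a,t)-(t,s_a)\in\pi_k(K\times K).$$
The transposition changes the sign of this class. So $e$ and its translate together give a $(k+1)$-sphere in $R_2$, along which we attach a second cell. Its relative boundary is $2e$. These two attachments therefore leave $H_*$ unchanged.

The maps $(f,f)$ and $(\psi,t)$ from $K'$ to $R_2$ are now homotopic on $W$. Use them and this homotopy to attach $K'\times[0,1]$ in rank two, along $K'\times\{0,1\}\cup W\times[0,1]$. The connecting map
$$H_k(K',W;\mathbf Q)\longrightarrow H_k(K;\mathbf Q)$$
is induced, up to sign, by $\psi_*-2f_*$. For $k<c$ its source is $\mathrm{Sym}^{\ge2}$, and it multiplies $\mathrm{Sym}^r$ by $2^r-2$. The new homology in these degrees is thus $\mathrm{Sym}^0\oplus\mathrm{Sym}^1$.

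In every degree $\varphi_*$ kills the image of the connecting map. Since we work over a field, $\varphi$ extends. Finally, $R_2$ remains connected throughout. ∎

### The complexes over the singular part.

Let $N$ be as in the Main Theorem. Start with the labelled simplicial set $\bigcup C_\sigma$. At each stage, let $Y_\sigma$ be the matrix complex of letters whose label is $\ge\sigma$. It maps to $V_\sigma$, a letter of label $\tau$ being mapped through $V_\tau$. At the start these maps are given by (2).

Treat the simplices $\sigma\subset\Sigma$ in order of decreasing dimension. Apply Lemma 3 to $Y_\sigma$, and give the new letters the label $\sigma$. When $\Sigma$ is finite and $N=2$, use Lemma 4 instead. Since $2\lceil n/2\rceil-1\ge n-1$, we obtain compatible maps $\mathbf QY_\sigma\to V_\sigma$ which are bijective on homotopy in degrees at most $n-1$.

Put $D=n-1-\dim\sigma\ge1$. Let $Z_\sigma$ consist of all letters of $Y_\sigma$ of degree at most $D$, together with letters of degree $D+1$ whose boundaries form a basis of the space of $D$-boundaries. Here, and from now on, we use only the face operators and the unnormalized boundary. The sets $Z_\sigma$ have the following properties.

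* $Z_\sigma$ is finite and closed under faces. Its letters have rank at most $N$ and degree at most $n-\dim\sigma$.
* $Z_\tau\subset Z_\sigma$ for $\sigma<\tau$, and $Z_\sigma$ contains the nondegenerate simplices of $C_\sigma$.
* The maps of chain complexes $\mathbf QZ_\sigma\to V_\sigma$ are compatible quasi-isomorphisms, and agree with (2) on these simplices.
* Any two words of degree zero and rank $N$ in $Z_\sigma$ are joined by a path of words of degree one.

## 4. A de Rham theorem for controlled forms.

For a compact manifold with corners $Q$, let $\mathcal J^*(Q)$ be the complex of forms vanishing to infinite order on $\partial Q$. Its sheaf is a fine resolution of the constant sheaf of the interior, extended by zero. At a boundary point, exactness follows by integration along a normal coordinate.

### Forms and functions on the cells.

A *cell* is a pair $(\sigma,y)$ with $y\in Z_\sigma$. If $y$ has degree $q$, we associate to it $Q=\bar\sigma\times\Delta^q$, which has dimension at most $n$.

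Let $F$ be an open face of $Q$. Near $\bar F$ there is a retraction $\pi_F$ onto $\bar F$: in each factor, delete the other barycentric coordinates and renormalize. A smooth form $\omega$ on $Q$ is *controlled* if $\omega-\pi_F^*(\omega|_F)$ vanishes to infinite order along $F$, for every $F$. Controlled forms make up a Fréchet differential algebra. Those whose restrictions to all proper faces vanish are the elements of $\mathcal J^*(Q)$.

There are controlled bump functions on $Q$ and on $\Sigma$. They are made from the products $\prod_{w\ne v}\beta_w(x_w/x_v)$, where $\beta_w\in C_c^\infty([0,\infty))$ is constant near $0$.

If $\eta\in\mathcal J^*(\bar F)$ and $\theta$ is a controlled cutoff near $\bar F$, then $\theta\,\pi_F^*\eta$ is a controlled extension of $\eta$. It vanishes on the faces not containing $F$. By induction on the faces, compatible controlled forms on $\partial Q$ extend to $Q$ by a continuous linear operator.

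Let $\mathcal B$ be the algebra of families $(f_{\sigma,y})$ of controlled functions $Q\to\mathrm{Mat}_{\mathrm{rk}\,y}$ such that
$$f_{\sigma,y}|_{\bar\sigma'\times\Delta^q}=f_{\sigma',y}\quad(\sigma'<\sigma),\qquad f_{\sigma,y}|_{\bar\sigma\times\partial_l\Delta^q}=f_{\sigma,d_ly}.$$
For a word $w$, the function $f_{\sigma,w}$ is the block matrix prescribed by $w$. Let $\Omega^*_{\mathcal B}$ be the complex of families of scalar controlled forms satisfying the same relations, where now $\omega_{\sigma,w}$ is the sum over the letters of $w$. The trace is additive on blocks, so $\chi$, applied on each cell, maps $C_*(\mathcal B)$ to $\Omega^*_{\mathcal B}$.

Add the cells one at a time, in order of increasing dimension. This builds $\mathcal B$ and $\Omega^*_{\mathcal B}$ by successive extensions with continuous linear sections, whose kernels are respectively
$$\mathrm{Mat}_{\mathrm{rk}\,y}(\mathcal J^0(Q))\qquad\text{and}\qquad\mathcal J^*(Q).\tag{5}$$

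### Transfer to the regular part.

The map $(\kappa,g)$ takes values in cells of rank one. On $U\cap M$ we can therefore define
$$\phi_0(f)=(\kappa,g)^*f\cdot1_N,\qquad\phi_0(\omega)=N\,(\kappa,g)^*\omega.$$
We now modify $\phi_0$ on a sequence of balls, so that it detects every cell.

Choose a sequence of cells $(\sigma_a,y_a)$ with interior points $(z_a,u_a)$, such that every tail of the sequence is dense in every cell. Lemma 1 gives disjoint closed coordinate balls $B_a\subset U\cap M$, with centres $x_a$, lying within distance $1/a$ of $z_a$. On $B_a$ we have $g=t_{\sigma_a}$, and $\kappa$ is a submersion into $\sigma_a$. These balls form a locally finite family in $M$.

Fix $a$ and write $B_a=\{|x|\le3\}$, $\sigma=\sigma_a$, $y=y_a$, $t=t_\sigma$ and $m=\mathrm{rk}\,y$. Since $\dim\sigma+q\le n$, there is a smooth map $h:B_a\to\Delta^q$ such that $h(x_a)=u_a$ and $(\kappa,h)$ is a submersion at $x_a$. We take it equal to the initial vertex for $|x|\ge1$. On $|x|<2$ set
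$$\phi(f)=(\kappa,h)^*f_{\sigma,y}\oplus(\kappa^*f_{\sigma,t})\,1_{N-m},\qquad \phi(\omega)=(\kappa,h)^*\omega_{\sigma,y}+(N-m)\,\kappa^*\omega_{\sigma,t}.\tag{6}$$

Choose an edge path $\gamma$ of words of rank $N$, from $t^N$ to the initial vertex of $y$ juxtaposed with $t^{N-m}$. Parametrize it by $[0,1]$, smoothly on the edges and with a pause at each vertex. Let $\lambda:B_a\to[0,1]$ be smooth, equal to $1$ for $|x|\le2$ and to $0$ near $\partial B_a$. On $|x|>1$, define $\phi$ by pulling back the $f_{\sigma,w}$ and $\omega_{\sigma,w}$ along $(\kappa,\gamma\circ\lambda)$. The face relations show that this agrees with (6) on the overlap, and with $\phi_0$ near $\partial B_a$. Outside the balls put $\phi=\phi_0$.

We have obtained a unital $*$-homomorphism $\phi:\mathcal B\to C^\infty(U\cap M,\mathrm{Mat}_N)$ and a chain map $\phi:\Omega^*_{\mathcal B}\to\Omega^*(U\cap M)$. Locally both are sums of pullbacks, so
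$$\chi\,\phi=\phi\,\chi.\tag{7}$$
On forms, $\phi$ is chain homotopic to $\phi_0$, by an operator supported in the balls. To see this, contract $h$ to the initial vertex, then contract $\lambda$ to $0$, and integrate over the homotopy.

### The controlled algebra.

Give $M$ a metric which is a product on an end $\partial\bar M\times[0,\infty)$, with coordinate $s$. Let $\vartheta\in C^\infty(M)$ be supported in $U$ and equal to $1$ near $\Sigma$. There are locally bounded functions $w_k$ on $M$ such that
$$|\nabla^k(\vartheta\phi(f))|\le w_k\,\|f\|_{C^k},$$
and likewise for forms. By (6) and the submersion condition, there are constants $c_a$ such that
$$\big|\omega_{\sigma,y}+(N-m)\,\omega_{\sigma,t}\big|\big(\kappa(x_a),u_a\big)\le c_a\,|\phi(\omega)(x_a)|.\tag{8}$$

Choose a positive smooth function $\rho$ on $M$ which on the end has the form
$$\rho=e^{-s}\sum_{l\ge0}\varepsilon_l\,\beta(s-l).$$
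Here $\beta$ is nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. We take the $\varepsilon_l>0$ summable, and decreasing so fast that each function $\rho w_k$ and the sequence $c_a\rho(x_a)$ are bounded. These are countably many conditions, so a diagonal choice satisfies them all.

All derivatives of $\rho$ are bounded, and $d\rho/ds\le-\rho$. Use $\rho$ as the boundary coordinate of $\bar M$; this does not change the topology of $\bar M$. By the chain rule, $\mathcal J^*(\bar M)$ is then the space of forms for which every $\rho^{-l}\nabla^k\omega$ is bounded. Define
$$\mathcal A=\vartheta\phi(\mathcal B)+\mathrm{Mat}_N(\mathcal J^0(\bar M)),\qquad I\Omega^*=\vartheta\phi(\Omega^*_{\mathcal B})+\mathcal J^*(\bar M).$$

Both sums are direct. Indeed, suppose $\vartheta\phi(\omega)\in\mathcal J^*(\bar M)$. The right side of (8) tends to zero, so $\omega_{\sigma,y}+(N-m)\omega_{\sigma,t}=0$ on every cell. Taking $y=t$ first, we get $\omega=0$. The same argument applies to germs at a point of $\Sigma$. For functions, (6) gives
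$$\limsup_{x\to\Sigma}\|\phi(f)(x)\|=\|f\|_\infty.\tag{9}$$

By the choice of $\rho$, the first summands multiply the flat functions and forms into themselves. Thus $\mathcal A$ is a unital $*$-algebra and $I\Omega^*$ is a complex. With the direct sum topologies, we have linearly split exact sequences
$$0\to\mathrm{Mat}_N(\mathcal J^0(\bar M))\to\mathcal A\to\mathcal B\to0,\qquad0\to\mathcal J^*(\bar M)\to I\Omega^*\to\Omega^*_{\mathcal B}\to0.\tag{10}$$
The topology of $\mathcal A$ is defined by the norms
$$\|\vartheta\phi(f)+f'\|_k=\|f\|_{C^k}+\max_{l\le k}\,\sup\,\rho^{\,l-k}|\nabla^lf'|.$$
By the Leibniz rule each is submultiplicative up to a constant. So $\mathcal A$ is a multiplicatively convex Fréchet algebra.

Let $\mathcal O\subset\mathcal A$ consist of the scalar functions $\vartheta\kappa^*f+f'$, with $f$ controlled on $\Sigma$ and $f'\in\mathcal J^0(\bar M)$. They extend continuously to $X$, and they include bump functions at every point. This proves assertion (a).

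Let $\underline{I\Omega}^*$ be the sheaf of forms which, locally on $X$, coincide with elements of $I\Omega^*$. Since $I\Omega^*$ is an $\mathcal O$-module, this sheaf is fine and has $I\Omega^*$ as its global sections.

**Theorem 1.** *In the derived category of $X$, the complex $\underline{I\Omega}^*$ is isomorphic to $\mathcal P\otimes\mathbf C$.*

*Proof.* On $M$ it is the de Rham complex. Let $\underline\Omega^*_{\mathcal B}$ be the sheaf on $\Sigma$ obtained by localizing $\Omega^*_{\mathcal B}$. The second sequence (10) remains exact on stalks, because the sum is direct for germs. Its first term becomes the proper direct image of the flat complex of $\bar M$, which is acyclic along $\Sigma$. Therefore
$$\phi:\underline\Omega^*_{\mathcal B}\longrightarrow i^*\underline{I\Omega}^*$$
is a quasi-isomorphism.

Let $\mathcal G\subset\underline\Omega^*_{\mathcal B}$ consist of the families which are locally pulled back from the factors $\Delta^q$. Its stalk on $\sigma$ is the complex of compatible controlled forms on the simplices indexed by $Z_\sigma$. Filter both sheaves by the cells. For the cell $(\sigma,y)$, both subquotients have stalk cohomology $\mathbf C$ in degree $q$ over $\sigma$, detected by integration over $\Delta^q$, and no other cohomology. So the inclusion is a quasi-isomorphism. For the same reason, integration is a quasi-isomorphism
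$$\mathcal G_\sigma\longrightarrow\mathrm{Hom}(\mathbf QZ_\sigma,\mathbf C),$$
natural in $\sigma$. By §3, this identifies $\mathcal G$ with $i^*\mathcal P\otimes\mathbf C$.

It remains to compare the maps to $i^*Rj_*\mathbf C$. A ball $B_a$ close to a point of $\sigma$ has $\sigma_a\ge\sigma$. The homotopy between $\phi$ and $\phi_0$ is therefore defined on the sheaf $\mathcal G$. The map $\phi_0$ is restriction to $|C_\sigma|$ followed by $Ng^*$. By Lemma 2 and the definition of (2), it corresponds to $N$ times the canonical map $i^*\mathcal P\to i^*Rj_*\mathbf Q$. We absorb the factor $N$ in the identification over $\Sigma$.

Every complex $\mathcal K$ on $X$ lies in a distinguished triangle
$$\mathcal K\longrightarrow Rj_*j^*\mathcal K\oplus i_*i^*\mathcal K\longrightarrow i_*i^*Rj_*j^*\mathcal K\longrightarrow.$$
We have identified the second arrows of these triangles for our two complexes. Hence the complexes are isomorphic. ∎

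## 5. Hochschild and cyclic homology of controlled matrix functions.

We use two known results.

* The algebra of smooth functions on a manifold which are flat on a closed subset is H-unital, and $\chi$ identifies its continuous Hochschild homology with the flat forms [Me]. This applies to $\mathcal J^0(Q)$ and $\mathcal J^0(\bar M)$. By Morita invariance for H-unital algebras, it also applies to matrices over them.
* A linearly split extension of Fréchet algebras with H-unital kernel gives a distinguished triangle of Hochschild complexes ([Wo], [Me]).

**Theorem 2.** *The map $\chi:(C_*(\mathcal A),b,B)\to(I\Omega^*,0,d)$ is a surjective quasi-isomorphism of mixed complexes. The algebra $\mathcal A$ satisfies (b), (c) and (d).*

*Proof.* By (7) and the choice of $\rho$, the map $\chi$ sends $C_*(\mathcal A)$ continuously into $I\Omega^*$. It is compatible with the extensions (5) and (10), and it is a quasi-isomorphism for each of their kernels. There are finitely many extensions, so excision and the five lemma show that it is a quasi-isomorphism for $\mathcal A$. It is surjective because $b=0$ on the target. This proves (b).

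A quasi-isomorphism of mixed complexes preserves cyclic and periodic cyclic homology [Lo]. So (c) follows from Theorem 1.

For (d), note that $\mathcal O$ is dense in $C(X)$. The extension operators of §4 are bounded for the uniform norm. Together with (9), this shows that $\bar{\mathcal A}$ is built by the same extensions as $\mathcal A$, with $C_0(\mathrm{int}\,Q)$ and $C_0(M)$ in place of $\mathcal J^0(Q)$ and $\mathcal J^0(\bar M)$.

Each flat algebra is dense and closed under holomorphic calculus in its completion. It therefore has the same K-theory, and its Chern character is the classical one, which is bijective after tensoring with $\mathbf C$. K-theory of multiplicatively convex Fréchet algebras has six-term exact sequences [Ph], compatible with the Chern character up to normalizing constants [Cu]. The five lemma gives
$$K_*(\mathcal A)\cong K_*(\bar{\mathcal A}),\qquad K_*(\mathcal A)\otimes\mathbf C\cong HP_*(\mathcal A).$$

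The same arguments apply to $\mathcal O$, with each $Z_\sigma$ replaced by one vertex. They show that $K_0(\mathcal O)=K^0(X)$, and that the forms of $\mathcal O$ give a fine resolution of $\mathbf C_X$. These forms act on $I\Omega^*$ by the wedge product, which therefore induces the cup product. The Chern–Weil proof of $\mathrm{ch}(\xi\cdot x)=\mathrm{ch}\,\xi\wedge\mathrm{ch}\,x$ uses only traces of forms generated by $\mathcal A$. So it is valid in the cohomology of $I\Omega^*$. This proves (d). ∎

## 6. The size of the matrices.

**Lemma 5.** *Let $A$ be a unital $C^*$-algebra containing $C(X)$ unitally in its centre, whose irreducible representations have dimension at most $N$. Let $H$ be a line bundle on $X$. If $[H]-1$ annihilates $[1]$ in $K_0(A)\otimes\mathbf Q$, then $([H]-1)^N$ annihilates $K_*(A)\otimes\mathbf Q$.*

*Proof.* For some $q\ge1$ and $l\ge0$ there is a unitary isomorphism of $A$-modules
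$$u:(H\otimes_{C(X)}A)^q\oplus A^l\longrightarrow A^{q+l}.$$
Let $J_k$ be the intersection of the kernels of the irreducible representations of dimension at most $k$. Thus $J_0=A$ and $J_N=0$. The algebra $J_{k-1}/J_k$ consists of the sections vanishing at infinity of a locally trivial $\mathrm{Mat}_k$-bundle over its spectrum $T_k$ [Fe]. The action of $C(X)$ defines a continuous map $T_k\to X$.

Evaluate $u$ in a representation belonging to $T_k$, and take the determinant. The result depends only on the equivalence class of the representation, and it gives a continuous unitary trivialization of $H^{\otimes qk}$ over $T_k$. Hence $[H]^{qk}$ acts as the identity on $K_*(J_{k-1}/J_k)$. Since $[H]-1$ is nilpotent in $K^0(X)$, the class $[H]$ itself acts as the identity after tensoring with $\mathbf Q$. The conclusion follows from the exact sequences
$$K_*(J_k)\to K_*(J_{k-1})\to K_*(J_{k-1}/J_k),\qquad k=1,\dots,N.\qquad∎$$

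**Theorem 3.** *Let $n\ge3$.*

*i) There is a compact Thom–Mather pseudomanifold of dimension $n$ and depth one for which, with the total perversity, property (d) forces $N\ge\lceil n/2\rceil$.*

*ii) Let $X$ be the suspension of the torus $T^{n-1}$, and let $p_n=1$. For no Fréchet algebra $\mathcal A$ continuously included in $C^\infty(M)$ do $HP_*(\mathcal A)$ and $IH^*_{\bar p}(X)$ have the same image in $H^*(M)$.*

*Proof.* i) Suppose first that $n=2r+1$. Let $X$ be the quotient of $\mathbf{CP}^r\times S^1$ in which each circle $\{z\}\times S^1$, with $z\in\mathbf{CP}^{r-1}$, is collapsed to a point. Its singular part is $\mathbf{CP}^{r-1}$, with link $T^2$. It is normal and oriented. Hence $IH^k_{\bar t}(X)=H_{n-k}(X;\mathbf C)$, with $H^*(X)$ acting by cap product [GM1].

Let $H$ be the pullback of the hyperplane bundle under $X\to\mathbf{CP}^r$, and put $h=c_1(H)$. The class $h\cap[X]$ is the image of $[\mathbf{CP}^{r-1}\times S^1]$. It is zero, because this cycle is collapsed onto a space of smaller dimension. On the other hand,
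$$h^r\cap[\mathbf{CP}^r\times\mathrm{pt}]=[\mathrm{pt}]\ne0.$$
If (d) holds, $[H]-1$ acts as $e^h-1$. It therefore annihilates $[1]$, whose Chern character is $N[X]$, while its $r$-th power acts as $h^r\neq0$. Lemma 5, applied to $\bar{\mathcal A}$, gives $N\ge r+1$.

For $n=2r+2$, the product of this space with a circle gives the same inequality.

ii) Periodic cyclic homology of a commutative algebra has a natural product, which for $C^\infty(M)$ is the cup product [Lo]. So the image of $HP_*(\mathcal A)$ is closed under products. The image of $IH^*_{\bar p}(X)$ in $H^*(M)=H^*(T^{n-1})$ is $H^0\oplus H^1$, which is not. ∎

### The cone with a module of poles.

Theorem 3 ii) does not directly concern [BL], where coefficients are used. We finish by showing that these coefficients do not produce intersection cohomology in general.

Let $\Lambda$ be the algebra of functions on $(0,1)$ whose derivatives $(r\partial_r)^k$, $k\ge0$, are all bounded. Let $L$ be a closed manifold and let $\alpha,\beta>0$. The mixed complex $IC^\beta_*(cL)$ of [BL] consists of the $\Lambda$-linear Hochschild chains of $\Lambda+r^\alpha\Lambda\,\widehat\otimes\,C^\infty(L)$, with coefficients in $r^{-\beta}\Lambda\oplus r^{-\beta}\Lambda\,dr/r$. The radial differential is added to $B$. For odd $k$, the comparison map to forms induces a map
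$$HC_k(IC^\beta_*(cL))\longrightarrow H^1(L)\qquad(k\ge3).$$

**Proposition.** *This map is zero as soon as $(k+1)\alpha>\beta$.*

*Proof.* Take a cycle, and let $(c_k(r),c_{k-2}(r),\dots,c_1(r))$ be its part without $dr$. For each $r$ this is a cyclic cycle of $C^\infty(L)$. The $dr$-component of the cycle equation shows that the period of $\chi(c_1(r))$ along a smooth loop does not depend on $r$.

Let $C^\infty(L)$ act on $L^2(S^1)$ through this loop, and let $F$ be the Hilbert transform, normalized so that $F^2=1$. For odd $l$, consider the continuous cyclic cocycle
$$\tau_l(f_0,\dots,f_l)=\mathrm{Tr}\big(F[F,f_0]\cdots[F,f_l]\big).$$
Up to nonzero constants, $\tau_1=\int f_0\,df_1$ and $[\tau_{l+2}]=S[\tau_l]$ ([Co], Part I). The period is therefore a fixed multiple of $\tau_k(c_k(r))$. Since $F$ commutes with constants, each of the $k+1$ factors contributes $r^\alpha$. Thus
$$\tau_k(c_k(r))=O\big(r^{(k+1)\alpha-\beta}\big).$$
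Letting $r$ tend to $0$ shows that the period vanishes. ∎

Suppose that $\beta/\alpha>2$ is not an integer and that $H^1(L)\ne0$; for example, take $L=T^2$ and $\beta/\alpha=5/2$. The complex of forms in [BL] then has first cohomology $H^1(L)$, and the Proposition shows that periodic cyclic homology does not reach it. The comparison map is therefore not an isomorphism in periodic cyclic homology, and consequently not in Hochschild homology either.
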